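# A counterexample to the radius conjecture of Dao and Takahashi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao and Takahashi conjectured that, over a Cohen–Macaulay local ring, every resolving subcategory of finite radius consists of maximal Cohen–Macaulay modules. We disprove this in every positive dimension. The ring is a complete Gorenstein domain, and the subcategory is the resolving closure of one module of depth zero. In dimension at least two, the conjecture also fails over Gorenstein unique factorization domains with an isolated singularity. The construction has analogues of the fans and colourings with which Dequêne and Schoonheere compute resolving closures over gentle algebras.

## 1. Introduction

Rings are commutative and noetherian, and modules are finitely generated unless stated otherwise. We abbreviate "maximal Cohen–Macaulay" to MCM, and $\mathbb N$ contains $0$.

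Let $(R,\mathfrak m,k)$ be a local ring. A subcategory of $\operatorname{mod}R$ is *resolving* if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. We write $\operatorname{res}G$ for the smallest resolving subcategory containing $G$.

For a module $C$, put $[C]_1=\operatorname{add}\{R,\Omega^iC: i\ge0\}$. For $r\ge2$, let $[C]_r$ consist of the direct summands of modules $Z$ that fit into an exact sequence $0\to Z'\to Z\to Z''\to0$ with $Z'\in[C]_{r-1}$ and $Z''\in[C]_1$. A subcategory has *finite radius* if it lies in a ball $[C]_r$ for some $C\in\operatorname{mod}R$ and some $r$.

**Conjecture** (Dao–Takahashi [DT, Conjecture 3.1]). Over a Cohen–Macaulay local ring, every module in a resolving subcategory of finite radius is MCM.

### Previous results

Dao and Takahashi proved the converse for complete Cohen–Macaulay rings with perfect coefficient field [DT, Theorem II]. The following cases of the conjecture are known.

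* It holds for complete intersections. More generally, a resolving subcategory containing a module of finite positive complete intersection dimension has infinite radius [DT, Theorem 3.3].
* Sadeghi and Takahashi [ST] proved it for rings of minimal multiplicity, for rings with quasi-decomposable maximal ideal, and for subcategories closed under $R$-duals or cosyzygies. They also proved it for modules with bounded Betti numbers over Gorenstein rings of codimension at most $4$ or multiplicity at most $11$.
* Mifune [Mi] proved that the radius is infinite if the subcategory contains a canonical module and a non-MCM module of finite injective dimension.
* Mifune and Tanigawa [MT] showed that, over a henselian local ring, a resolving subcategory of finite type consists of the free modules or of the MCM modules.

For quasi-excellent henselian complete intersections of positive dimension, Tanigawa [Tan] showed that several conditions on a resolving subcategory are equivalent. They include having infinite radius and containing a non-MCM module. He asked whether this extends to all Gorenstein rings [Tan, Question 4.1]. To my knowledge, no counterexample to the conjecture was known over any Cohen–Macaulay ring.

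### New results

Fix an integer $d\ge1$, a field $k$ of characteristic different from $2$, and an element $\alpha\in k^\times$ of infinite order. For example, take $k=\mathbb C$ and $\alpha=2$.

**Theorem A.** There are a $d$-dimensional complete Gorenstein local domain $R$ with coefficient field $k$, an $R$-module $G$, and an integer $r$ such that
$$\operatorname{depth}G=0\qquad\text{and}\qquad \operatorname{res}G\subseteq[k]_r .$$
Moreover, $G$ has bounded Betti numbers and is locally free on the punctured spectrum.

Thus the conjecture is false in every positive dimension, and Tanigawa's question has a negative answer.

The module $G$ belongs to a family whose resolving closures can be compared exactly. Put
$$D=k^\times\setminus\{\alpha^{-1},\alpha^{-2},\dots\}.$$

**Theorem B.** Over the same ring there are modules $G_z$ for $z\in D$, with $G_1=G$, such that:

1. $\Omega G_z\cong G_{\alpha z}$ up to free summands. One has $\operatorname{depth}G_{\alpha^i}=i$ for $0\le i<d$, and all other $G_z$ are MCM.
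2. For $Z\subseteq D$ and $w\in D$, one has $G_w\in\operatorname{res}\{G_z:z\in Z\}$ if and only if $w\in\alpha^{\mathbb N}Z$.
3. All these resolving closures lie in a single ball $[k]_r$.

In particular, uncountably many resolving subcategories of $\operatorname{mod}R$ violate the conjecture.

**Theorem C.** The conjecture fails over every local ring whose completion is $R$. In particular, for $d\ge2$ it fails over a $d$-dimensional Gorenstein local unique factorization domain with an isolated singularity.

### Method and credit

The argument has a parallel in the work of Dequêne and Schoonheere on gentle trees [DS, Sections 5 and 6]. They control the resolving closure of one module by a *colouring*, which records how its arc meets the projective arcs. The higher syzygies run in one direction through a *fan*, and neither syzygies nor extensions leave the coloured region. The resulting closures have finitely many indecomposables, although they may have nonzero extensions with projectives. Over a Gorenstein local ring, having such extensions means exactly that a module is not MCM.

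We borrow this terminology from [DS]. A local ring has only one indecomposable projective, and we colour against a family of test modules instead. We then build a syzygy of one test module into the ring. As a result, $R$ has nonzero extensions with the first $d$ members of an infinite fan and with no later member. Finally, we prove that the absence of one particular colour forces finite radius. Theorem B(2) is the analogue of the resolving order of [DS].

The complexes in Section 4 are modelled on those of Gasharov–Peeva [GP] and Jorgensen–Şega [JS]. Kimura, Lyle, Otake and Takahashi [KLOT] used examples of Jorgensen and Şega to disprove the depth formula, and our use of Heitmann's theorem follows theirs. Other borrowed arguments are credited where they occur.

## 2. Preliminaries

Each ball $[C]_r$ contains the free modules and is closed under finite direct sums, summands and syzygies. An extension of a module in $[C]_r$ by a module in $[C]_{r'}$ lies in $[C]_{r+r'}$. See [DT, Definition 2.1 and Proposition 2.2].

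Let $\mathfrak a_R(X)$ be the ideal of all $c\in R$ such that $c\cdot\mathrm{id}_X$ factors through a free module. The standard isomorphism $\underline{\operatorname{End}}_R(X)\cong\operatorname{Tor}_1^R(\operatorname{Tr}X,X)$ [Yo, Lemma 3.9] gives
$$\mathfrak a_R(X)=\{c\in R: c\operatorname{Tor}^R_i(X,T)=0\text{ for all }T\text{ and all }i>0\}.$$

The next lemma is a form of Takahashi's reconstruction from Koszul homology [Ta]. For a complex $Y$, write $C_i(Y)=\operatorname{coker}(Y_{i+1}\to Y_i)$.

**Lemma 2.1.** Let $(R,\mathfrak m,k)$ be local, and let $X$ be a module with minimal free resolution $F$. Suppose that $s_1,\dots,s_d\in\mathfrak m\cap\mathfrak a_R(X)$ and $\mathfrak m^\ell\subseteq(s_1,\dots,s_d)$. Put $Y=K(s_1,\dots,s_d)\otimes F$, where $K$ denotes the Koszul complex. Then $X$ is a direct summand of $C_d(Y)$, and
$$C_d(Y)\in\operatorname{res}X\cap[k]_{(d+1)\ell}.$$

*Proof.* Let $Y^j=K(s_1,\dots,s_j)\otimes F$. This complex has no homology above degree $j$. We show by induction that $C^j=C_j(Y^j)$ lies in $\operatorname{res}X$ and has $X$ as a summand. For $j=0$ we have $C^0=X$.

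Put $s=s_{j+1}$. The complex $Y^{j+1}$ is the cone of $s$ on $Y^j$, with differential $\partial(f,g)=(\partial f+sg,-\partial g)$. Let $p:Y^j_j\to C^j$ be the projection. The rule $(f,g)\mapsto(\partial f+sg,p(g))$ induces a map
$$C^{j+1}\longrightarrow\{(h,c)\in Y^j_j\oplus C^j: p(h)=sc\}.$$
It is surjective because $\ker p=\operatorname{im}\partial$. It is injective because $H_{j+1}(Y^j)=0$. Hence there is an exact sequence $0\to\ker p\to C^{j+1}\to C^j\to0$, and so $C^{j+1}\in\operatorname{res}X$.

Let $\iota:X\to C^j$ be a split injection. Since $s\iota$ factors through a free module, $s\iota=p\psi$ for some $\psi:X\to Y^j_j$. Then $(\psi,\iota):X\to C^{j+1}$ lifts $\iota$, so it is a split injection. This completes the induction.

Each $H_i(Y)$ is killed by $\mathfrak m^\ell$, so it lies in $[k]_\ell$. We have $C_0(Y)=H_0(Y)$ and exact sequences
$$0\to H_i(Y)\to C_i(Y)\to\ker\bigl(Y_{i-1}\to C_{i-1}(Y)\bigr)\to0 .$$
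By induction, $C_i(Y)\in[k]_{(i+1)\ell}$. ∎

**Corollary 2.2.** For every $e\ge1$, the modules $X$ with $\mathfrak m^e\subseteq\mathfrak a_R(X)$ lie in a single ball $[k]_r$.

*Proof.* Apply Lemma 2.1 to a fixed system of parameters in $\mathfrak m^e$. ∎

Write $q_Q(M,N)=\sup\{i:\operatorname{Tor}_i^Q(M,N)\ne0\}$.

**Lemma 2.3.** Let $\mathbf x=x_1,\dots,x_d$ lie in the maximal ideal of a local ring $Q$.

1. Suppose that $\mathbf x$ is regular on a module $P$ and $\operatorname{Tor}^Q_{>0}(X,P/\mathbf xP)=0$, with $X\neq0$. Then $\operatorname{Tor}^Q_{>0}(X,P)=0$, and $\mathbf x$ is regular on $X\otimes_QP$.
2. Suppose that $\mathbf x$ is regular on $Q$, and let $M,N$ be nonzero modules over $A=Q/\mathbf xQ$ with $q_A(M,N)<\infty$. Then $q_Q(M,N)=q_A(M,N)+d$.

*Proof.* (1) For $d=1$, the long exact sequence shows that $x_1$ is surjective on $\operatorname{Tor}^Q_{>0}(X,P)$ and injective on $X\otimes P$. Apply Nakayama's lemma. For general $d$, first apply the induction hypothesis to $P/x_1P$.

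(2) The Koszul resolution gives $\operatorname{Tor}_j^Q(M,A)\cong M^{\oplus\binom dj}$. So the change of rings spectral sequence reads
$$E^2_{i,j}=\operatorname{Tor}^A_i(M,N)^{\oplus\binom dj}\ \Longrightarrow\ \operatorname{Tor}^Q_{i+j}(M,N).\tag{2.1}$$
The corner term at $(q_A(M,N),d)$ survives, and all terms of larger total degree vanish. ∎

## 3. Building a module into a Gorenstein domain

Let $S$ be a complete Gorenstein local domain of dimension $d$, let $0\ne x\in\mathfrak m_S$, and let $W\ne0$ be an MCM $S$-module. Put $W^*=\operatorname{Hom}_S(W,S)$ and $U=W\oplus W^*$. Since $W$ is reflexive, the symmetric form
$$\langle(m,\varphi),(m',\varphi')\rangle=\varphi(m')+\varphi'(m)$$
on $U$ is perfect.

**Proposition 3.1.** There are an element $0\ne y\in xS$ and module-finite extensions of domains $S\subseteq R\subseteq P$ with the following properties.

1. $R$ is a complete Gorenstein local ring with the same residue field as $S$, and $R\cong S\oplus U\oplus S$ as an $S$-module.
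2. There is an isomorphism of $S$-algebras
$$R/yR\cong S/yS\ \oplus\ U/yU\ \oplus\ (S/yS)\zeta,$$
where $\xi\xi'=\langle\xi,\xi'\rangle\zeta$ and $\xi\zeta=\zeta^2=0$ for $\xi,\xi'\in U/yU$. Let $\varepsilon:R\to S/yS$ be the projection onto the first summand.
3. $P$ is free over $S$, and $(\ker\varepsilon)P\subseteq yP$.
4. $y^5P\subseteq R$. Moreover, there is $\gamma=\sum p_i\otimes p_i'\in P\otimes_SP$ such that $\sum p_ip_i'=y$ and $(p\otimes1)\gamma=(1\otimes p)\gamma$ for all $p\in P$.

We call $R$ a *double of $S$ along $W$*. The ring in (2) is an iterated idealization. For related deformations of the idealization of an ideal, see [BDS].

*Proof.* Let $K$ be the fraction field of $S$. Put $h=\operatorname{rank}W$ and $n=2h+2$.

*A field extension.* Choose a discrete valuation ring with fraction field $K$, and let $\pi$ be a uniformizer. The polynomial $\Theta^n+\pi\Theta+\pi$ is irreducible over $K$ by Eisenstein's criterion. Rescaling its root, we obtain an irreducible polynomial
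$$f=\Theta^n+c_1\Theta+c_0\qquad\text{with }c_0,c_1\in S\setminus\{0\}.$$
Let $\theta$ be a root, and put $P=S[\theta]$. Then $P$ is $S$-free of rank $n$, and $f'(\theta)=n\theta^{n-1}+c_1\ne0$.

Let $\tau:K(\theta)\to K$ be the coefficient of $\theta^{n-1}$ in the basis $1,\theta,\dots,\theta^{n-1}$. For $0\le i,j\le n-1$,
$$\tau(\theta^{i+j})=\begin{cases}1&\text{if }i+j=n-1,\\-c_1&\text{if }i=j=n-1,\\0&\text{otherwise.}\end{cases}$$
So the spans of $\theta,\dots,\theta^h$ and of $\theta^{h+1},\dots,\theta^{2h}$ are isotropic and mutually dual under the form $(p,p')\mapsto\tau(pp')$. Both are orthogonal to $1$ and $\theta^{n-1}$. Identify the first span with $W\otimes K$, and the second with $W^*\otimes K$ by duality. This embeds $U$ in $K(\theta)$ so that $\tau(\xi\xi')=\langle\xi,\xi'\rangle$.

*The ring $R$.* Put $\Lambda=S\oplus U\oplus S\theta^{n-1}$. Both $\Lambda$ and $P$ are finitely generated $S$-modules spanning $K(\theta)$. Hence each of the conditions
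$$y\Lambda\Lambda\subseteq\Lambda,\qquad y\Lambda P\subseteq P,\qquad yP\subseteq\Lambda,\qquad y\in f'(\theta)P$$
holds for all $y$ in some nonzero ideal of $S$. Choose $0\ne y\in xS$ satisfying all four. Put
$$\zeta=y^4\theta^{n-1},\qquad R=S\oplus y^2U\oplus S\zeta .$$
Note that $y^4\Lambda\subseteq R$. For $\xi,\xi'\in U$ we have $\xi\xi'\in\langle\xi,\xi'\rangle\theta^{n-1}+y^{-1}(S\oplus U)$. Therefore
$$(y^2\xi)(y^2\xi')\in\langle\xi,\xi'\rangle\zeta+yR .$$
Also, $(y^2\xi)\zeta$ and $\zeta^2$ lie in $y^5\Lambda\subseteq yR$. Thus $R$ is a subring of $K(\theta)$, and (2) holds.

*Proof of (1).* The ring $R$ is finite over $S$, and $R/yR$ is local with the same residue field as $S$. So $R$ is complete local. It is Cohen–Macaulay because it is MCM over $S$.

The form $(p,p')\mapsto y^{-4}\tau(pp')$ on $R$ is the orthogonal sum of the form $\langle\ ,\ \rangle$ on $y^2U\cong U$ and the form on $S\oplus S\zeta$ with Gram matrix
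$$\begin{pmatrix}0&1\\1&-c_1y^4\end{pmatrix}.$$
It is therefore perfect, and it gives an $R$-linear isomorphism $R\cong\operatorname{Hom}_S(R,S)$. The right side is the canonical module of $R$, so $R$ is Gorenstein [BH, Theorem 3.3.7].

*Proof of (3) and (4).* We have $(y^2U\oplus S\zeta)P\subseteq y^2\Lambda P\subseteq yP$. This proves $R\subseteq P$ and (3). Next, $y^5P\subseteq y^4\Lambda\subseteq R$.

Write $f(\Theta)-f(\Theta')=(\Theta-\Theta')g(\Theta,\Theta')$. The element $\gamma_0=g(\theta\otimes1,1\otimes\theta)$ is killed by $\theta\otimes1-1\otimes\theta$, and the multiplication map sends it to $f'(\theta)$. Take $\gamma=\bigl((y/f'(\theta))\otimes1\bigr)\gamma_0$. ∎

For an $S$-module $T$, let $R$ act on $P\otimes_ST$ through $P$. Property (3) gives
$$P\otimes_ST\cong T^{\oplus n}\quad\text{as $R$-modules whenever }yT=0,\tag{3.1}$$
where $R$ acts on the right side through $\varepsilon$.

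If $\operatorname{Tor}^R_{>0}(X,P)=0$, then tensoring an $R$-free resolution of $X$ with $P$ gives an $S$-free resolution of $X\otimes_RP$. Hence, for every $S$-module $T$,
$$\operatorname{Tor}^R_i(X,P\otimes_ST)\cong\operatorname{Tor}^S_i(X\otimes_RP,T).\tag{3.2}$$

The next result transfers annihilators from $S$ to $R$ with a loss that is independent of the module. Its second step is the classical Noether different argument; compare [IT].

**Proposition 3.2.** Let $X$ be an $R$-module with $\operatorname{Tor}^R_{>0}(X,P)=0$, and let $J\subseteq\mathfrak a_S(X\otimes_RP)$ be an ideal of $S$. Then $J^{67}R\subseteq\mathfrak a_R(X)$.

*Proof.* Write $t_i(T)=\operatorname{Tor}^R_i(X,T)$ for $i>0$. By (3.2), $J$ kills $t_i(P\otimes_ST)$ for every $S$-module $T$. Put $c=y^{11}$ and $I=\ker\varepsilon$.

*Step 1: if an $R$-module $T$ is killed by $c$, then $J^{33}t_i(T)=0$.* By (3.1), $J$ kills $t_i(T')$ whenever $IT'=0$. Proposition 3.1(2) gives $I^3\subseteq yR$, so $I^{33}T=0$. Now use the filtration of $T$ by the submodules $I^jT$.

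*Step 2: for every $R$-module $T$, we have $cJ\,t_i(T)=0$.* Since $y^5P\subseteq R$, we can define maps
$$T\to P\otimes_ST,\quad m\mapsto\sum_j p_j\otimes(y^5p_j')m,$$
$$P\otimes_ST\to T,\quad p\otimes m\mapsto(y^5p)m .$$
The second is clearly $R$-linear. The first is $R$-linear because $(p\otimes1)\gamma=(1\otimes p)\gamma$ for $p\in R$. Their composite is multiplication by $y^{10}\sum p_jp_j'=c$. So multiplication by $c$ on $t_i(T)$ factors through a module killed by $J$.

*Step 3.* Multiplication by $c$ on $t_i(T)$ is the composite
$$t_i(T)\to t_i(cT)\to t_i(T).$$
The kernel of the first map is a quotient of $t_i(0:_Tc)$. The kernel of the second is a quotient of $t_{i+1}(T/cT)$. By Step 1, $J^{66}$ kills the kernel of the composite. By Step 2, this kernel contains $J\,t_i(T)$. Hence $J^{67}t_i(T)=0$. ∎

## 4. An infinite fan of syzygies

We will apply Proposition 3.1 twice. The first application produces the fan and the test modules.

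### 4.1. The initial ring

For $d=1$, let
$$S_0=k[[t^4,t^5,t^6]],\qquad x_1=t^4,\quad a=t^5,\quad b=t^6 .$$
This is the complete intersection defined by $a^2=x_1b$ and $b^2=x_1^3$. For $d\ge2$, let
$$S_0=k[[a,b,x_1,\dots,x_d]]\Big/\Bigl(a^2-\sum_i x_i^2,\ \ b^2-\sum_i\alpha^ix_i^2\Bigr).$$
In the second case, the $2\times2$ minors of the Jacobian matrix are nonzero scalar multiples of all products of two distinct variables. Together with the two equations, they vanish only at the origin. So $S_0$ has an isolated singularity, and it is a normal domain by Serre's criterion.

In both cases $S_0$ is a $d$-dimensional complete Gorenstein local domain with an isolated singularity. The sequence $\mathbf x=x_1,\dots,x_d$ is a system of parameters, linearly independent modulo $\mathfrak m_{S_0}^2$, and
$$E:=S_0/\mathbf xS_0=k[a,b]/(a^2,b^2).$$
From now on, a bar denotes reduction modulo $\mathbf x$.

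**Lemma 4.1.** There is a power $J$ of $\mathfrak m_{S_0}$ such that $J\subseteq\mathfrak a_{S_0}(Z)$ for every MCM $S_0$-module $Z$.

*Proof.* Over an equicharacteristic excellent local ring of dimension $d$, the common annihilator of all modules $\operatorname{Ext}^{\ge2d+1}(-,-)$ defines the singular locus [IT, Theorem 5.3]. For $S_0$, it therefore contains a power $J$ of the maximal ideal. As $S_0$ is Gorenstein, $Z$ is a $2d$-th syzygy up to free summands. So $J$ kills $\operatorname{Ext}^1_{S_0}(Z,\Omega Z)$. This implies that multiplication by any element of $J$ on $Z$ lifts to a free cover of $Z$. ∎

Call an $E$-module $T$ *acyclic* if $(0:_Ta)=aT$ and $(0:_Tb)=bT$. This says that the complexes $\cdots\to T\to T\to\cdots$ with differentials $a$ and $b$ are exact. Hence, if two terms of a short exact sequence are acyclic, so is the third. Acyclicity is also preserved by the duality $(-)^\vee=\operatorname{Hom}_k(-,k)$.

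The module $E$ is acyclic. So is $V_\lambda=E/(\lambda a+b)$ for every $\lambda\in k^\times$. Put $W_\lambda=\Omega^d_{S_0}V_\lambda$, a nonzero MCM module.

**Lemma 4.2.** The $E$-module $\overline{W_\lambda}$ is acyclic. It contains an element outside $\mathfrak m_E\overline{W_\lambda}$ that is killed by $\lambda a+b$.

*Proof.* Let $F$ be the minimal $S_0$-free resolution of $V_\lambda$. The complex
$$0\to\overline{W_\lambda}\to\overline F_{d-1}\to\cdots\to\overline F_0\to0$$
has homology $\operatorname{Tor}^{S_0}_j(V_\lambda,E)\cong V_\lambda^{\oplus\binom dj}$ in degree $j$. Working from the right, all its cycle and boundary modules are acyclic. Hence so is $\overline{W_\lambda}$.

Let $K$ be the Koszul complex on $\mathbf x$, and lift $E\to V_\lambda$ to a chain map $\phi:K\to F$. By an argument of Serre, each $k\otimes\phi_j$ is injective. This is clear for $j=0$. For $j>0$, write $\mathfrak n=\mathfrak m_{S_0}$ and consider
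$$k\otimes K_j\xrightarrow{\ \partial\ }(\mathfrak n/\mathfrak n^2)\otimes K_{j-1}\xrightarrow{\ 1\otimes\phi_{j-1}\ }(\mathfrak n/\mathfrak n^2)\otimes F_{j-1}.$$
The first map is injective by the linear independence of $\mathbf x$. The second is injective by induction. The composite factors through $k\otimes\phi_j$, because $F$ is minimal. This proves the claim.

Thus $\phi_d$ sends a generator of $K_d$ to a basis element of $F_d$. Its class in $\overline F_d$ is a cycle, since $\overline K$ has zero differential. So its image in $\overline{W_\lambda}$ is a minimal generator lying in the submodule $H_d(\overline F)\cong V_\lambda$. ∎

### 4.2. The fan

Let $S$ be a double of $S_0$ along $W_0=W_\alpha\oplus W_1$, taking $x=x_1$. Let $P_0\supseteq S$ be the overring from Proposition 3.1. Put $A=S/\mathbf xS$. This is an artinian Gorenstein local $k$-algebra, and
$$A=E\oplus\overline{U_0}\oplus E\zeta,\qquad \overline{U_0}=\overline{W_0}\oplus\overline{W_0^*},$$
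with the multiplication of Proposition 3.1(2). We regard $E$ as an $A$-module through the projection $A\to E$.

Since $W_0$ is MCM over a Gorenstein ring, $\overline{W_0^*}\cong\operatorname{Hom}_E(\overline{W_0},E)\cong\overline{W_0}^{\,\vee}$ [BH, Section 3.3]. Hence $\overline{U_0}$ is acyclic.

Let $u\in\overline{W_\alpha}$ and $v\in\overline{W_1}$ be the elements given by Lemma 4.2. The submodule $\overline{W_0}$ is isotropic, so $uv=0$ in $A$. Thus
$$a^2=b^2=uv=(\alpha a+b)u=(a+b)v=0 .\tag{4.1}$$
For $z\in k^\times$, define
$$\delta_z=\begin{pmatrix}a&zu\\v&b\end{pmatrix}:A^2\to A^2,\qquad M_z=\operatorname{coker}\delta_z .$$

**Lemma 4.3.** The complex
$$\cdots\to A^2\xrightarrow{\delta_{\alpha^2z}}A^2\xrightarrow{\delta_{\alpha z}}A^2\xrightarrow{\delta_z}A^2$$
is a minimal free resolution of $M_z$. Hence $\Omega_AM_z\cong M_{\alpha z}$. Moreover, $q_A(M_z,E)=0$.

*Proof.* By (4.1),
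$$\delta_z\delta_{\alpha z}=\begin{pmatrix}a^2+zuv&z(\alpha a+b)u\\(a+b)v&\alpha zuv+b^2\end{pmatrix}=0 .$$
The chain of ideals $A\supset\overline{U_0}\oplus E\zeta\supset E\zeta\supset0$ has factors $E$, $\overline{U_0}$ and $E$. Each factor $T$ is acyclic and is killed by $u$ and $v$. After tensoring the complex with $T$, every differential becomes $\operatorname{diag}(a,b)$. The resulting complex is therefore exact in positive degrees. All assertions follow. ∎

### 4.3. The test modules

We have $\mathfrak m_A^2\subseteq\mathfrak m_E^2\oplus\mathfrak m_E\overline{U_0}\oplus E\zeta$. So $a,b,u,v$ are linearly independent modulo $\mathfrak m_A^2$. We can therefore fix a $k$-algebra surjection
$$A\to B=k[a,b,u,v]/(a,b,u,v)^2$$
that sends each of $a,b,u,v$ to the element of the same name.

Let $e_{ij}$ be the $2\times2$ matrix units, and put $\sigma=e_{12}+e_{21}$. For $w\in k^\times$, define a $B$-module $N_w=k^2\oplus k^2$ as follows. The elements $a,b,u,v$ kill the second summand, and they map the first summand to the second by the matrices
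$$a\mapsto I_2,\qquad b\mapsto\sigma,\qquad u\mapsto w^{-1}e_{11},\qquad v\mapsto e_{21}.$$
We regard $N_w$ as an $A$-module. The next lemma says that $N_w$ detects the position $w$ in a fan, while its dual detects no position.

**Lemma 4.4.** For $z,w\in k^\times$,
$$q_A(M_z,N_w)=\begin{cases}j+1&\text{if }w=\alpha^jz\text{ with }j\in\mathbb N,\\0&\text{if }w\notin\alpha^{\mathbb N}z,\end{cases}\qquad\qquad q_A(M_z,N_w^\vee)=0 .$$

*Proof.* The map $\delta_z\otimes N_w$ kills the two second summands. It maps the two first summands to them by the $4\times4$ matrix
$$\Delta(z)=\begin{pmatrix}I_2&(z/w)e_{11}\\e_{21}&\sigma\end{pmatrix}.$$
Its determinant is $\det\bigl(\sigma-(z/w)e_{21}e_{11}\bigr)=z/w-1$. For $i\ge1$, Lemma 4.3 gives an isomorphism of vector spaces
$$\operatorname{Tor}^A_i(M_z,N_w)\cong\ker\Delta(\alpha^{i-1}z)\oplus\operatorname{coker}\Delta(\alpha^iz).$$
This is nonzero exactly when $w\in\{\alpha^{i-1}z,\alpha^iz\}$. As $\alpha$ has infinite order, the first formula follows.

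For $N_w^\vee$, the two summands exchange roles and each of the four matrices is transposed. So $\Delta(z)$ is replaced by
$$\begin{pmatrix}I_2&(z/w)e_{11}\\e_{12}&\sigma\end{pmatrix}.$$
Since $e_{12}e_{11}=0$, its determinant is $\det\sigma=-1$ for every $z$. This proves the second formula. ∎

## 5. The counterexample

Put
$$N=N_{\alpha^{d-1}},\qquad W=\Omega^d_SN .$$
**Let $R$ be a double of $S$ along $W$**, again taking $x=x_1$, and let $P\supseteq R$ be its overring. Then $R$ is a $d$-dimensional complete Gorenstein local domain with coefficient field $k$. We regard $A$-modules as $R$-modules through the $S$-algebra map $R\xrightarrow{\varepsilon}S/yS\to A$.

For $z\in D$, put
$$L_z=\Omega^d_SM_z,\qquad G_z=L_z\otimes_SR,\qquad G=G_1 .$$

**Lemma 5.1.** We have $\operatorname{Tor}^S_{>0}(L_z,R)=0$ for all $z\in D$, and $\operatorname{depth}_RG=0$.

*Proof.* Recall that $R\cong S\oplus W\oplus W^*\oplus S$ as an $S$-module.

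If $\alpha^{d-1}=\alpha^jz$ with $z\in D$, then $j\le d-1$. So Lemmas 4.4 and 2.3(2) give
$$q_S(M_z,N)\le2d,\qquad q_S(M_1,N)=2d,\qquad q_S(M_z,N^\vee)=d .$$
For $i>0$, it follows that $\operatorname{Tor}_i^S(L_z,W)\cong\operatorname{Tor}^S_{i+2d}(M_z,N)=0$.

Let $F$ be the minimal $S$-free resolution of $N$. We have $\operatorname{Ext}^j_S(N,S)=0$ for $j<d$, and $\operatorname{Ext}^d_S(N,S)\cong\operatorname{Hom}_A(N,A)\cong N^\vee$. Dualizing therefore gives an exact sequence
$$0\to F_0^*\to\cdots\to F_{d-1}^*\to W^*\to N^\vee\to0 .$$
The kernel of $W^*\to N^\vee$ has projective dimension less than $d$, and $q_S(M_z,N^\vee)=d$. Hence $\operatorname{Tor}^S_i(L_z,W^*)\cong\operatorname{Tor}^S_{i+d}(M_z,W^*)=0$ for $i>0$. This proves the first assertion.

The kernel of $L_1\otimes_SW\to L_1\otimes_SF_{d-1}$ is
$$\operatorname{Tor}_1^S(L_1,\Omega_S^{d-1}N)\cong\operatorname{Tor}^S_{2d}(M_1,N).$$
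This module is nonzero and has finite length. Since $L_1\otimes_SW$ is an $S$-summand of $G$, we get $\operatorname{depth}_RG=\operatorname{depth}_SG=0$. ∎

Consequently, for $z\in D$, every $R$-module $T$ and every $i>0$,
$$\operatorname{Tor}^R_i(G_z,T)\cong\operatorname{Tor}_i^S(L_z,T)\cong\operatorname{Tor}^S_{i+d}(M_z,T).\tag{5.1}$$

### Colours

Put $T_w=N_w$ for $w\in k^\times$, and put $T_\infty=A\oplus E$. Define the set of *colours* of an $R$-module $X$ by
$$\operatorname{col}(X)=\{w\in k^\times\cup\{\infty\}:\operatorname{Tor}^R_i(X,T_w)\ne0\text{ for some }i>0\}.$$

**Lemma 5.2.**

1. For each $w$, the modules without the colour $w$ form a resolving subcategory. So taking a resolving closure creates no new colours.
2. For $z\in D$, we have $\operatorname{col}(G_z)=\{z,\alpha z,\alpha^2z,\dots\}$. In particular, $\infty\notin\operatorname{col}(G_z)$.

*Proof.* Part (1) follows from the long exact sequence of Tor.

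By Lemmas 4.3 and 4.4, every $q_A(M_z,T_w)$ is finite. By (5.1) and Lemma 2.3(2), $w$ is a colour of $G_z$ if and only if $q_A(M_z,T_w)>0$. The same two lemmas now give (2). ∎

**Proposition 5.3.** There is an integer $e$ such that $\mathfrak m_R^e\subseteq\mathfrak a_R(X)$ for every $X$ with $\infty\notin\operatorname{col}(X)$. Hence the resolving subcategory
$$\mathcal X=\{X\in\operatorname{mod}R:\infty\notin\operatorname{col}(X)\}$$
lies in a ball $[k]_r$.

*Proof.* Let $0\ne X\in\mathcal X$, so that $\operatorname{Tor}^R_{>0}(X,A)=\operatorname{Tor}^R_{>0}(X,E)=0$.

By (3.1), the $R$-module $P/\mathbf xP$ is a direct sum of copies of $A$. Lemma 2.3(1) gives $\operatorname{Tor}^R_{>0}(X,P)=0$. Put $Y=X\otimes_RP$, viewed as an $S$-module. By (3.2) and (3.1), for $i>0$,
$$\operatorname{Tor}_i^S(Y,E)\cong\operatorname{Tor}^R_i(X,P\otimes_SE)\cong\operatorname{Tor}_i^R(X,E)^{\oplus n}=0 .$$

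Now apply (3.1) to the first double $S_0\subseteq S\subseteq P_0$. It shows that the $S$-module $P_0/\mathbf xP_0$ is a direct sum of copies of $E$. By Lemma 2.3(1), $\operatorname{Tor}^S_{>0}(Y,P_0)=0$ and $\mathbf x$ is regular on $Y\otimes_SP_0$. So $Y\otimes_SP_0$ is an MCM $S_0$-module.

The ideal $J$ of Lemma 4.1 therefore lies in $\mathfrak a_{S_0}(Y\otimes_SP_0)$. Two applications of Proposition 3.2 give
$$J^{67}S\subseteq\mathfrak a_S(Y),\qquad J^{67^2}R\subseteq\mathfrak a_R(X).$$
The ideal $J^{67^2}R$ does not depend on $X$. It contains a power of $\mathfrak m_R$, because $R$ is finite over $S_0$. Corollary 2.2 completes the proof. ∎

**Proof of Theorem A.** By Lemma 5.1, $G$ has depth zero. By Lemma 5.2 and Proposition 5.3,
$$\operatorname{res}G\subseteq\mathcal X\subseteq[k]_r .$$
Since $\mathfrak m_R^e\subseteq\mathfrak a_R(G)$, the module $G$ is locally free on the punctured spectrum. All Betti numbers of $M_1$ over $A$ equal $2$. So (5.1) and (2.1) give $\dim_k\operatorname{Tor}^R_i(G,k)\le2^{d+1}$ for $i>0$. ∎

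**Proof of Theorem B.** (1) Take $d$-th syzygies over $S$ in the sequence $0\to M_{\alpha z}\to A^2\to M_z\to0$. As $\operatorname{pd}_SA=d$, this shows that $\Omega_SL_z\cong L_{\alpha z}$ up to free summands. By Lemma 5.1, tensoring with $R$ gives $\Omega_RG_z\cong G_{\alpha z}$ up to free summands.

The depth lemma now gives $\operatorname{depth}G_{\alpha^i}=i$ for $0\le i<d$. Every other $z\in D$ satisfies $\alpha^{-d}z\in D$. Then $G_z$ is a $d$-th syzygy up to free summands, so it is MCM.

(2) If $w\in\alpha^{\mathbb N}Z$, then $G_w$ lies in the resolving closure by (1). Conversely, if $G_w$ lies in the closure, Lemma 5.2 gives
$$w\in\operatorname{col}(G_w)\subseteq\bigcup_{z\in Z}\operatorname{col}(G_z)=\alpha^{\mathbb N}Z .$$

(3) All these closures lie in $\mathcal X$.

Finally, $k$ contains $\mathbb Q$ or the rational function field $\mathbb F_p(\alpha)$. So $k^\times/\langle\alpha\rangle$ is infinite. Let $Z$ be the union of $\alpha^{\mathbb N}$ with an arbitrary set of nontrivial cosets of $\langle\alpha\rangle$. By (2), these sets give uncountably many distinct resolving subcategories of $\mathcal X$, each containing $G$. ∎

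## 6. Descent from the completion

**Proof of Theorem C.** Let $(R',\mathfrak m')$ be a local ring with completion $R$. The subcategory
$$\mathcal X'=\{X\in\operatorname{mod}R':\widehat X\in\mathcal X\}$$
is resolving. Stable endomorphism modules commute with completion, so Proposition 5.3 gives $\mathfrak m'^{\,e}\subseteq\mathfrak a_{R'}(X)$ for all $X\in\mathcal X'$. By Corollary 2.2, $\mathcal X'$ has finite radius. It remains to find a module of depth zero in $\mathcal X'$.

Apply Lemma 2.1 to $G$ and a system of parameters in $\mathfrak m_R^e$. It gives a complex $Y$ of free $R$-modules with homology of finite length. The module $C_d(Y)$ lies in $\operatorname{res}G\subseteq\mathcal X$. It has depth zero because $G$ is one of its summands.

The homology of $Y$ also has finite length over $R'$. So there is an $R'$-linear quasi-isomorphism $F'\to Y$, where $F'$ is a complex of finitely generated free $R'$-modules in nonnegative degrees. For every $R$-module $H$ of finite length, the map $H\otimes_{R'}R\to H$ is bijective. Hence $F'\otimes_{R'}R\to Y$ is a quasi-isomorphism, and therefore a homotopy equivalence.

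It follows that the completion of $G'=C_d(F')$ is isomorphic to $C_d(Y)$ up to free summands. Thus $G'\in\mathcal X'$. Since $\operatorname{depth}R=d>0$, we also have $\operatorname{depth}G'=0$. So the conjecture fails over $R'$.

For the last assertion we use Heitmann's theorem [He]: a complete equicharacteristic local ring of depth at least two is the completion of a local unique factorization domain with an isolated singularity. For $d\ge2$, choose such a ring $R'$ with completion $R$. It is Gorenstein of dimension $d$ because $R$ is. ∎

**Scope.** The rings supplied by Heitmann's theorem need not be excellent, so we do not decide the conjecture for excellent normal rings. We use the radius as defined in [DT], where the centre of a ball may be any module. We make no claim about the variant in which the centre must belong to the subcategory.
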